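\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pUMo}{\chi_{\mathrm{pUMo}}}
\newcommand{\iUMo}{\chi_{\mathrm{iUMo}}}
\newcommand{\sUMo}{\chi^{\ast}_{\mathrm{iUMo}}}
\begin{document}

\begin{center}
{\Large\bfseries Improper unique-maximum colourings of planar graphs\\[0.1cm]
with respect to open neighbourhoods}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In a unique-maximum colouring with respect to open neighbourhoods, the vertices
of a graph receive positive integers so that each vertex has just one neighbour
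of the largest colour that it sees. Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and
Sot\'ak (\emph{Discrete Appl.\ Math.}\ \textbf{324} (2023) 80--92) conjectured
that every planar graph has such a colouring, not necessarily proper, with five
colours. We refute this conjecture by a planar graph which needs six colours, and
we lower the recent upper bound of Sedlar and \v{S}krekovski from eight to seven.
For planar graphs with no vertex of degree $2$, we lower their bound from six to
the conjectured five, which is best possible. We also determine two further
exact values: outerplanar graphs need four colours, and partial colourings of
planar graphs need six.
\end{abstract}

\section{Introduction}

Unique-maximum colourings are an ordered version of the conflict-free colourings
of Even, Lotker, Ron and Smorodinsky \cite{Even}. For conflict-free colourings of
planar graphs with respect to neighbourhoods, see \cite{Abel,BK,HM,JLS}. Suppose
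that the vertices of a graph $G$ are coloured by positive integers. We call a set
of vertices \emph{good} if it is non-empty and exactly one of its vertices has the
largest colour used on it. The colouring, which need not be proper, is an
\emph{iUMo-colouring} if the open neighbourhood $N(v)$ of every vertex $v$ is
good. If $G$ has no isolated vertices, then $\iUMo(G)$ is the least $k$ for which
$G$ has an iUMo-colouring with colours from $\{1,\ldots,k\}$. The analogous number
for proper colourings is $\pUMo(G)$.

We call an iUMo-colouring \emph{strong} if every vertex has a neighbour of colour
at least $2$, and we denote the corresponding invariant by $\sUMo(G)$. If colour
$1$ is read as ``uncoloured'', then strong colourings with $k+1$ colours are the
same as partial colourings with $k$ colours, which is the setting of
\cite{Abel}. Clearly $\iUMo(G)\leq\sUMo(G)$, with equality when $G$ has minimum
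degree at least $2$.

Let $\mathcal{P}$ and $\mathcal{O}$ be the classes of planar and outerplanar
graphs. The value of an invariant on a class is its maximum over the members
without isolated vertices. For $D\subseteq V(G)$, the set $N(D)$ consists of the
vertices with a neighbour in $D$, and $N[D]=D\cup N(D)$. The graph $K_{1}\vee J$
arises from $J$ by adding one vertex adjacent to all of $V(J)$. Finally, $F(G)$ is
the graph on $V(G)$ in which $x$ and $y$ are adjacent whenever $N(v)=\{x,y\}$ for
some vertex $v$ of degree $2$ in $G$. Every iUMo-colouring of $G$ is a proper
colouring of $F(G)$.

Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{FLRS} obtained the first
bounds for these classes, namely
\[
5\leq\iUMo(\mathcal{P})\leq10\quad\text{and}\quad4\leq\iUMo(\mathcal{O})\leq5,
\]
and they expected the planar lower bound to be the truth.

\begin{conjecture}
\label{Con_FLRS}$\iUMo(\mathcal{P})=5$.
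\end{conjecture}

Sedlar and \v{S}krekovski \cite{SS} recently settled the two corresponding
problems for closed neighbourhoods. For open neighbourhoods they proved
$\iUMo(\mathcal{P})\leq\pUMo(\mathcal{P})\leq8$, and $\iUMo(G)\leq6$ for planar
graphs $G$ with no vertex of degree $2$. Their proofs spend three colours on three
rounds of the distance-three construction of \cite{Abel,JLS}, and they colour the
other vertices by means of facial colourings \cite{FabriciGoring,Wendland}.
Conjecture \ref{Con_FLRS} is left open there.

Here we show that Conjecture \ref{Con_FLRS} is false, and we improve both upper
bounds on $\iUMo$. Our main results are
\[
6\leq\iUMo(\mathcal{P})\leq7\quad\text{and}\quad\sUMo(\mathcal{P})=7
\]
(Theorems \ref{Tm_seven}, \ref{Tm_lower6} and \ref{Tm_lower7}). We also prove that
every planar graph $G$ without isolated vertices satisfies
\[
\iUMo(G)\leq\chi(F(G))+4
\]
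(Theorem \ref{Tm_F}), and that this bound is attained both for $\chi(F(G))=1$ and
for $\chi(F(G))=2$. In particular, the conjectured value $5$ is the exact answer
for planar graphs with no vertex of degree $2$, while it is already exceeded when
$F(G)$ is a forest. The saving over \cite{SS} comes from the fact that the last
round of the distance-three construction needs no colour of its own (Lemma
\ref{Lemma_paths}). The same fact gives $\iUMo(\mathcal{O})=4$ (Theorem
\ref{Tm_outer}). All three planar lower bounds come from one construction (Lemma
\ref{Lemma_seed}). We do not decide whether $\iUMo(\mathcal{P})$ is $6$ or $7$.

\section{Distance-three sets and traces}

The following lemma goes back to Abel et al.\ \cite{Abel}; see also \cite{JLS}
and \cite[Lemmas 3 and 4]{SS}. We recall the argument, since we need the lemma in
a slightly different form.

\begin{lemma}
\label{Lemma_D}Every graph $G$ has a set $D\subseteq V(G)$ such that, for
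$R=G-N[D]$, \emph{(L1)} no two vertices of $D$ are adjacent or have a common
neighbour, \emph{(L2)} every vertex of $R$ has a neighbour in $N(D)$, and
\emph{(L3)} $R$ is outerplanar if $G$ is planar, and $R$ is a disjoint union of
paths if $G$ is outerplanar.
\end{lemma}

\begin{proof}
It is enough to treat connected graphs. Begin with a single vertex, and keep
adding vertices at distance exactly $3$ from the current set until there is none.
The resulting set $D$ satisfies (L1) and (L2), and $G[N[D]]$ stays connected
throughout. Contracting $G[N[D]]$ shows, by (L2), that $K_{1}\vee R$ is a minor of
$G$. If $G$ is planar, it follows that $R$ is outerplanar. If $G$ is outerplanar,
then $R$ contains neither a cycle nor $K_{1,3}$, as these would give a
$K_{4}$-minor or a $K_{2,3}$-minor of $G$.
\end{proof}

\begin{definition}
Let $G$ be a graph and let $X\subseteq V(G)$. The \emph{trace} of a vertex
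$v\notin X$ on $X$ is the set $T_{v}=N(v)\cap X$.
\end{definition}

In a planar graph, traces can be turned into faces. This is the facial closure of
\cite{FLRS}, with parallel edges retained as in \cite[Lemma 11]{SS}. Our plane
multigraphs have no loops, and two parallel edges count as a cycle.

\begin{lemma}
\label{Lemma_closure}Let $G$ be a planar graph and let $\emptyset\neq X\subseteq
V(G)$. There is a connected plane multigraph $M$ on $X$ in which every trace with
at least two vertices is the vertex set of a cycle bounding an inner face.
\end{lemma}

\begin{proof}
Embed $G$ and keep only the edges with exactly one end in $X$. For each $v\notin
X$ with $|T_{v}|\geq2$, enclose the star at $v$ in a thin disc whose boundary
passes through the vertices of $T_{v}$. The discs can be chosen so that they meet
only in vertices of $X$. Take their boundary arcs as edges, and delete all
vertices outside $X$. As long as the multigraph is disconnected, join two
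components by an edge through a face incident with both. Such a face is not one of
the discs.
\end{proof}

We combine this with the following theorem of Wendland \cite{Wendland}, in which
parallel edges are allowed.

\begin{theorem}
\label{Tm_Wendland}Every plane multigraph has a proper colouring with colours from
$\{1,\ldots,5\}$ in which the vertex set of each face is good.
\end{theorem}

One application of Lemma \ref{Lemma_D} now gives our general upper bound. The
colouring follows the scheme used by Bhyravarapu and Kalyanasundaram \cite{BK} for
conflict-free colourings, with Theorem \ref{Tm_Wendland} in place of the Four
Colour Theorem.

\begin{theorem}
\label{Tm_seven}If $G$ is a planar graph without isolated vertices, then
$\iUMo(G)\leq\sUMo(G)\leq7$.
\end{theorem}

\begin{proof}
Take $D$ from Lemma \ref{Lemma_D} and let $X=N(D)$. By (L1), $X$ and $D$ are
disjoint. Every trace on $X$ is non-empty: for a vertex of $D$ because it is not
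isolated, and for the other vertices by (L2). By Lemma \ref{Lemma_closure} and
Theorem \ref{Tm_Wendland}, we can colour $X$ with $2,\ldots,6$ so that all traces
are good. Give colour $7$ to $D$ and colour $1$ to all remaining vertices.

A vertex of $X$ has exactly one neighbour of colour $7$, by (L1). A vertex
$v\notin X$ has no neighbour in $D$, so its neighbours outside $T_{v}$ have colour
$1$. Hence $N(v)$ is good, and its largest colour is at least $2$.
\end{proof}

\section{An upper bound in terms of the vertices of degree~2}

Two applications of Lemma \ref{Lemma_D} to a planar graph leave a union of paths.
We colour these paths last, reusing colours which occur elsewhere. We rely on the
observation, used also in \cite{FLRS,Wendland}, that a good set stays good when we
add a vertex whose colour differs from its maximum.

\begin{lemma}
\label{Lemma_paths}Let $q\geq3$, let $L\subseteq V(G)$ induce a disjoint union of
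paths, and let $G-L$ be coloured by positive integers. Suppose that every $x\in L$
satisfies at least one of the following: \emph{(a)} $N(x)\setminus L$ is good, or
\emph{(b)} $x$ has a neighbour in $L$, and all colours on $N(x)\setminus L$ are at
most $q-2$. Then $L$ can be coloured with $q-2$, $q-1$ and $q$ so that $N(x)$ is
good for every $x\in L$.
\end{lemma}

\begin{proof}
We colour the vertices of $L$ one at a time. For $x\in L$, let $K_{x}$ be the part
of $N(x)$ coloured so far. We maintain that each $K_{x}$ is good or has all its
colours at most $q-2$.

Let $y$ be the next vertex, and let $x$ be a neighbour of $y$ in $L$. If $K_{x}$
is good, then $K_{x}\cup\{y\}$ is good for every colour of $y$ except the maximum
on $K_{x}$. Otherwise, $K_{x}\cup\{y\}$ is good if $y$ gets $q-1$ or $q$. So $x$
excludes at most one of the three colours. As $y$ has at most two neighbours in
$L$, we can colour $y$ so that $K_{x}\cup\{y\}$ is good for all of them. At the
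end, $N(x)$ is good for every $x\in L$ with a neighbour in $L$. For the other
vertices of $L$, this is condition (a).
\end{proof}

The next lemma is a special case of \cite[Lemma 13]{SS}. That result closes a gap
in a lemma of Fabrici and G\"{o}ring \cite{FabriciGoring} and extends it to
multigraphs; its bearing on the proof of Theorem \ref{Tm_Wendland} is discussed in
\cite[Section 5]{SS}.

\begin{lemma}
\label{Lemma_FG}Every connected plane multigraph has a colouring with the ordered
colours black $<$ blue $<$ red in which no two blue vertices are adjacent, and the
vertex set of each inner face with at least three vertices is good.
\end{lemma}

\begin{theorem}
\label{Tm_F}If $G$ is a planar graph without isolated vertices, then
$\iUMo(G)\leq\chi(F(G))+4$. In particular, $\iUMo(G)\leq5$ if $G$ has no vertex of
degree $2$, and $\iUMo(G)\leq6$ if $F(G)$ is bipartite.
\end{theorem}

\begin{proof}
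Let $c=\chi(F(G))$. Apply Lemma \ref{Lemma_D} to $G$ to obtain $D_{1}$, and then
to the outerplanar graph $R=G-N_{G}[D_{1}]$ to obtain $D_{2}$. Put
\[
A_{1}=N_{G}(D_{1}),\quad A_{2}=N_{R}(D_{2}),\quad X=A_{1}\cup A_{2},\quad
L=V(R)\setminus N_{R}[D_{2}].
\]
The sets $D_{1}$, $D_{2}$, $X$ and $L$ partition $V(G)$, and $L$ induces a
disjoint union of paths by (L3). We consider traces on $X$. For $v\in D_{1}\cup
D_{2}$ we have $T_{v}=N_{G}(v)\neq\emptyset$. For $v\in L$ we have
$T_{v}=N_{G}(v)\setminus L$, and this set is non-empty by (L2).

\medskip

\noindent\textbf{Claim A.} \emph{The set $X$ can be coloured with
$1,\ldots,c+2$ so that, for every $v\notin X$, either $T_{v}$ is good, or
$T_{v}\neq N_{G}(v)$ and all colours on $T_{v}$ are at most $c$.}\smallskip

\noindent For every $v\notin X$ with $|T_{v}|=2$, temporarily attach a new leaf to
$v$ and add this leaf to $X$. Form the multigraph $M$ of Lemma
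\ref{Lemma_closure}, colour it by Lemma \ref{Lemma_FG}, and discard the new
leaves. A trace with at least three vertices is then good, and so its largest
colour is blue or red. A trace with two vertices lies on an inner face of $M$
bounded by a triangle. Its vertices are therefore neither both blue nor both red.

Now replace blue by $c+1$ and red by $c+2$, and recolour the black vertices
according to a proper colouring of $F(G)$ with $1,\ldots,c$. All traces are good,
except possibly those consisting of two black vertices. If such a trace $T_{v}$
equals $N_{G}(v)$, then it is an edge of $F(G)$, so it is good as well. This proves
Claim A.

\medskip

\noindent Colour $X$ as in Claim A, give colour $c+3$ to $D_{2}$, and give colour
$c+4$ to $D_{1}$. By Claim A, the neighbourhoods of the vertices in $D_{1}\cup
D_{2}$ are good, and Lemma \ref{Lemma_paths} applies with $q=c+2$. So we can
colour $L$ with $c$, $c+1$ and $c+2$ in such a way that the neighbourhoods of its
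vertices are good. By (L1), a vertex of $A_{1}$ has exactly one neighbour of
colour $c+4$. A vertex of $A_{2}$ has no such neighbour, and by (L1) for $R$ it
has exactly one neighbour of colour $c+3$. Thus we have an iUMo-colouring of $G$.
\end{proof}

For outerplanar graphs, one application of Lemma \ref{Lemma_D} is enough, and
three colours make all traces good.

\begin{lemma}
\label{Lemma_outer}Let $G$ be an outerplanar graph and let $X\subseteq V(G)$. Then
$X$ can be coloured with $1$, $2$ and $3$ so that every non-empty trace on $X$ is
good.
\end{lemma}

\begin{proof}
We may assume that $|X|\geq3$. Draw $G$ with its vertices on a circle and its
edges as non-crossing chords. Let $v,w\notin X$ be distinct. A chord $xx'$ with
ends in $T_{v}$ cannot cross a chord $yy'$ with ends in $T_{w}$, for then the
disjoint paths $xvx'$ and $ywy'$ would cross. Consequently, the sides of the
convex hulls of the traces dissect the convex polygon on $X$ into smaller
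polygons. Every trace with two vertices is an edge of this dissection, and every
larger trace is the vertex set of one of its polygons.

It suffices to colour the dissection properly so that each of its polygons has
exactly one vertex of colour $3$. Colour the ends of one outer edge with $1$ and
$2$, and go through the polygons along the dual tree, starting at this edge. When
a polygon is reached, just two of its vertices are coloured, and they are the ends
of a side. If neither has colour $3$, give colour $3$ to any other vertex of the
polygon. Deleting the vertex of colour $3$ from the polygon leaves a path, and the
colouring extends along this path by alternating $1$ and $2$.
\end{proof}

\begin{theorem}
\label{Tm_outer}It holds that $\iUMo(\mathcal{O})=4$.
\end{theorem}

\begin{proof}
The lower bound is from \cite{FLRS}; see also Lemma \ref{Lemma_suns} below. Let
$G$ be outerplanar without isolated vertices, take $D$ from Lemma \ref{Lemma_D},
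and let $X=N(D)$ and $L=V(G)\setminus N[D]$. All traces on $X$ are non-empty.
Colour $X$ by Lemma \ref{Lemma_outer}, give colour $4$ to $D$, and colour $L$ by
Lemma \ref{Lemma_paths} with $q=3$. The neighbourhoods of the vertices in $D\cup L$
are good by these two lemmas, and each vertex of $X$ has exactly one neighbour of
colour $4$.
\end{proof}

\section{\texorpdfstring{A planar graph with $\iUMo=6$}{A planar graph with chi\_iUMo=6}}

An \emph{ear} on an edge $xy$ is a new vertex joined to $x$ and $y$. A \emph{sun}
is a triangle with an ear on each edge, and the vertices of the triangle are its
\emph{corners}. We need three outerplanar graphs. The graph $W$ consists of two
suns sharing one corner, called the \emph{centre}. The graph $W^{+}$ is obtained
from $W$ by attaching a leaf to each of the four other corners; see Figure
\ref{Fig_W}(a). The graph $O$ is obtained from a sun by identifying each of its
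corners with the centre of a new copy of $W^{+}$. It has $6+3\cdot14=48$ vertices.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\foreach \s in {-1,1}{
  \draw[very thick] (0,0)--(1.3*\s,0.6)--(1.3*\s,-0.6)--cycle;
  \foreach \t in {-1,1}{
    \draw (0,0)--(0.45*\s,0.95*\t)--(1.3*\s,0.6*\t)--(2.1*\s,0);
    \draw[dashed] (1.3*\s,0.6*\t)--(1.9*\s,1.15*\t);
    \filldraw[fill=white] (0.45*\s,0.95*\t) circle (0.06);
    \filldraw[fill=white] (1.9*\s,1.15*\t) circle (0.06);
    \fill (1.3*\s,0.6*\t) circle (0.075);}
  \filldraw[fill=white] (2.1*\s,0) circle (0.06);}
\fill (0,0) circle (0.075);
\node at (0,-1.6) {a)};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=1.1]
\coordinate (h) at (0,1.2);
\coordinate (v1) at (-2.1,-0.7); \coordinate (v2) at (-0.5,-0.7);
\coordinate (v3) at (0.5,-0.7); \coordinate (v4) at (2.1,-0.7);
\coordinate (e1) at (-0.95,-0.15); \coordinate (e2) at (0.95,-0.15);
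\draw[very thick] (v1)--(v4);
\draw (v1)--(e1)--(v2) (v3)--(e2)--(v4);
\foreach \i in {1,2,3,4}{\draw (h)--(v\i); \fill (v\i) circle (0.075);
  \node[below=2pt] at (v\i) {$v_{\i}$};}
\foreach \p in {h,e1,e2}{\filldraw[fill=white] (\p) circle (0.06);}
\node[right=3pt] at (h) {$h$};
\node at (0,-1.6) {b)};
\end{tikzpicture}
\end{center}
\caption{a) The graph $W^{+}$, with its corners filled. Deleting the four leaves
gives $W$. b) The graph $Q_{6}$ before two $O$-gadgets are attached at each
$v_{i}$.}
\label{Fig_W}
\end{figure}

The argument for the first part of the next lemma is the one by which
$\iUMo(\mathcal{O})\geq4$ is proved in \cite{FLRS}.

\begin{lemma}
\label{Lemma_suns}It holds that $\iUMo(W)\geq4$ and $\sUMo(O)\geq5$.
\end{lemma}

\begin{proof}
In both graphs, the ears force distinct colours on the corners of each sun.

Suppose that $W$ has an iUMo-colouring with colours from $\{1,2,3\}$. The centre
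has colour $3$, since otherwise it has a neighbour of colour $3$ in each sun. Every
neighbour of the centre has a common neighbour with it, and so cannot have colour
$3$. But the centre has two neighbours of colour $2$, a contradiction.

Suppose that $O$ has a strong iUMo-colouring with colours from $\{1,\ldots,4\}$.
Some corner $p$ of the middle sun has colour $2$ or $3$. Consider either sun of
the copy of $W^{+}$ with centre $p$. Its other two corners are adjacent to leaves,
so they do not have colour $1$. Hence its corners have the colours $2$, $3$ and
$4$. Thus $p$ has two neighbours of colour $4$, a contradiction.
\end{proof}

As in \cite{SS}, we place outerplanar graphs in the neighbourhood of a vertex. For
an outerplanar graph $J$, a \emph{$J$-gadget at} $b$ is a copy of $J$ whose
vertices are all adjacent to $b$ and have no other neighbours outside the copy. It
forms a planar graph $K_{1}\vee J$ with $b$, so it can be added inside any face
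incident with $b$.

\begin{lemma}
\label{Lemma_gadget}Let $(J,k)$ be $(W,4)$ or $(O,5)$, and let $\sigma$ be an
iUMo-colouring of a graph with colours from $\{1,\ldots,k\}$. If there are two
$J$-gadgets at a vertex $b$, then $\sigma(b)\neq1$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(b)=1$. At most one neighbour of $b$ has colour $k$, so one of
the two copies of $J$ has all its colours in $\{1,\ldots,k-1\}$. For each vertex
$y$ of this copy, the good set $N_{J}(y)\cup\{b\}$ has at least two vertices. Its
largest colour is therefore at least $2$, and it occurs in $N_{J}(y)$. So $\sigma$
restricts to a strong iUMo-colouring of $J$ with $k-1$ colours, contrary to Lemma
\ref{Lemma_suns}.
\end{proof}

Gadgets thus exclude the smallest colour. The following construction excludes the
two largest ones.

\begin{definition}
A \emph{seed} is a plane graph $Q$ with non-empty sets $B\subseteq C\subseteq
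V(Q)$ such that (S1) all vertices of $B$ lie on the outer face, (S2) every vertex
of $C$ has a neighbour in $B$, and (S3) every edge with an end in $C$ lies in a
triangle. To \emph{plant} $Q$ at a vertex $b$ is to add two new copies of $Q$ and
to join $b$ to all vertices of $B$ in both copies. The graph $H(Q)$ is obtained
from a single vertex $r$ by planting $Q$ at $r$, and then planting $Q$ at each of
the $2|C|$ vertices in the two resulting copies of $C$.
\end{definition}

By (S1), the graph $H(Q)$ is planar. It consists of $r$ and $2+4|C|$ copies of
$Q$, and in each copy the vertices outside $C$ have the same neighbours as in $Q$.

\begin{lemma}
\label{Lemma_seed}Let $Q$ be a seed. In every iUMo-colouring of $H(Q)$ with
colours from $\{1,\ldots,k\}$, some copy of $Q$ has all colours on $C$ at most
$k-1$ and all colours on $B$ at most $k-2$.
\end{lemma}

\begin{proof}
Suppose not. Then the following holds.

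\begin{itemize}
\item[$(\ast)$] Every copy of $Q$ with no vertex of colour $k$ in $C$ has a vertex
of colour $k-1$ in $B$.
\end{itemize}

\noindent Note that two distinct vertices with a common neighbour cannot both have
colour $k$. Let $b$ be a vertex of $C$ in one of the two copies planted at $r$,
and assume that $b$ has colour $k$. By (S2) and (S3), every edge of $H(Q)$ at $b$
lies in a triangle, so no neighbour of $b$ has colour $k$. By (S2), each vertex of
$C$ in the two copies planted at $b$ has a common neighbour with $b$, so it does
not have colour $k$ either. By $(\ast)$, each of these two copies contains a
neighbour of $b$ of colour $k-1$. Then $N(b)$ is not good, a contradiction.

Hence colour $k$ does not occur on $C$ in the two copies planted at $r$. By
$(\ast)$, the largest colour on $N(r)$ is $k-1$, and it occurs in both copies.
This is again a contradiction.
\end{proof}

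Let $Q_{6}$ consist of a path $v_{1}v_{2}v_{3}v_{4}$, a vertex $h$ joined to all
four $v_{i}$, ears on $v_{1}v_{2}$ and $v_{3}v_{4}$, and two $O$-gadgets at each
$v_{i}$; see Figure \ref{Fig_W}(b). With $B=C=\{v_{1},\ldots,v_{4}\}$, this is a
seed. The planar graph $H_{6}=H(Q_{6})$ has $1+18\cdot(7+8\cdot48)=7039$ vertices.

\begin{theorem}
\label{Tm_lower6}The graph $F(H_{6})$ is a forest, and $\iUMo(H_{6})=6$.
Consequently, $6\leq\iUMo(\mathcal{P})\leq7$, and Conjecture \ref{Con_FLRS} is
false.
\end{theorem}

\begin{proof}
Suppose that $H_{6}$ has an iUMo-colouring with colours from $\{1,\ldots,5\}$. By
Lemmas \ref{Lemma_seed} and \ref{Lemma_gadget}, there is a copy of $Q_{6}$ in
which every $v_{i}$ has colour $2$ or $3$. Because of the two ears, one of
$v_{1},v_{2}$ and one of $v_{3},v_{4}$ has colour $3$. So $N(h)$ is not good, and
we conclude that $\iUMo(H_{6})\geq6$.

The vertices of degree $2$ in $H_{6}$ are the ears on the copies of $v_{1}v_{2}$
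and $v_{3}v_{4}$, and the leaves of the copies of $O$. The former give a matching
in $F(H_{6})$. Each of the latter gives an edge from some $v_{i}$ to a corner, and
this corner has degree $1$ in $F(H_{6})$. Hence $F(H_{6})$ is a forest, and
$\iUMo(H_{6})\leq6$ by Theorem \ref{Tm_F}. The bound $\iUMo(\mathcal{P})\leq7$ is
Theorem \ref{Tm_seven}.
\end{proof}

A smaller seed shows that the bound $5$ in Theorem \ref{Tm_F} is tight as well.

\begin{theorem}
\label{Tm_lower5}The maximum of $\iUMo$ over the planar graphs with no vertex of
degree $0$ or $2$ is $5$. It is attained by a graph of minimum degree $3$.
\end{theorem}

\begin{proof}
Let $Q_{5}$ consist of a path $v_{1}v_{2}v_{3}$, a vertex $h$ joined to all three
$v_{i}$, and two $W$-gadgets at each $v_{i}$. With $B=C=\{v_{1},v_{2},v_{3}\}$,
this is a seed. Since $W$ has minimum degree $2$, the graph $H(Q_{5})$ has minimum
degree $3$. Suppose that it has an iUMo-colouring with colours from
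$\{1,\ldots,4\}$. By Lemmas \ref{Lemma_seed} and \ref{Lemma_gadget}, all three
$v_{i}$ have colour $2$ in some copy of $Q_{5}$, and then $N(h)$ is not good. The
upper bound is Theorem \ref{Tm_F}.
\end{proof}

\section{\texorpdfstring{A planar graph with $\sUMo=7$}{A planar graph with chi*\_iUMo=7}}

We now show that Theorem \ref{Tm_seven} is best possible for strong colourings.
Instead of excluding colour $1$, we force the colours $1$ and $2$ to behave like a
single colour.

Let $uz$ be an edge of a graph. A \emph{link from $u$ to $z$} is added in three
steps.

\begin{enumerate}
\item Take two copies of $W^{+}$, with centres $p_{1}$ and $p_{2}$, and a vertex
$w$ adjacent to $p_{1}$ and $p_{2}$. Join $u$ to all these vertices, and join $z$
to $p_{1}$ and $p_{2}$.
\item Add an ear on each of the edges $up_{1}$, $up_{2}$, $zp_{1}$ and $zp_{2}$.
\item Attach a new leaf to each of the eight corners other than $p_{1}$ and
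$p_{2}$.
\end{enumerate}

\noindent In the first step the leaves of $W^{+}$ become ears on edges at $u$, so
the only leaves of the link are those from the third step. The vertex $u$ and the
cycle $zp_{1}wp_{2}$ form a wheel. The link arises from this wheel by gluing a
copy of $K_{1}\vee W^{+}$ along each edge $up_{i}$, and then adding ears and
leaves. Gluing two planar graphs along an edge gives a planar graph. Hence, in a
plane graph, a link can be added inside either face incident with $uz$. Every new
edge at $u$ or $z$ lies in a triangle.

\begin{lemma}
\label{Lemma_link}Suppose that a graph contains three links from $u$ to $z$, whose
new vertices have no further neighbours. Then it has no strong iUMo-colouring
$\sigma$ with colours from $\{1,\ldots,6\}$ such that $\sigma(u)=2$ and
$\sigma(z)=1$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is such a colouring. Each of $N(u)$ and $N(z)$ contains at
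most one vertex of colour $6$, and each new vertex of a link is a leaf or lies in
$N(u)\cup N(z)$. So in one of the three links only leaves can have colour $6$. We
work in this link.

No corner $x$ has colour $2$, because there is an ear on $ux$. The centres do not
have colour $1$, because of the ears on $zp_{1}$ and $zp_{2}$. The other corners do
not have colour $1$ either, because they are adjacent to leaves and $\sigma$ is
strong. Thus all corners have colours in $\{3,4,5\}$. For any two corners $x$ and
$y$ of one sun, some vertex has the neighbourhood $\{x,y,u\}$, so
$\sigma(x)\neq\sigma(y)$. It follows that each of the four suns has a corner of
colour $5$.

If $\sigma(p_{i})\neq5$, then $p_{i}$ has two neighbours of colour $5$. It is not
adjacent to a leaf, so it has no neighbour of colour $6$, and $N(p_{i})$ is not
good. Therefore $\sigma(p_{1})=\sigma(p_{2})=5$. But now
$N(w)=\{p_{1},p_{2},u\}$ is not good.
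\end{proof}

The last seed is modelled on the construction by which Lidick\'y, Messerschmidt
and \v{S}krekovski \cite{LMS} showed that Theorem \ref{Tm_Wendland} is tight. Let
$A$ be the square antiprism, with vertices $v_{0},\ldots,v_{7}$ and edges
$v_{i}v_{i+1}$ and $v_{i}v_{i+2}$, where indices are taken modulo $8$. Draw it so
that $v_{0}v_{2}v_{4}v_{6}$ bounds the outer face. To obtain $Q_{7}$, put a vertex
$h$ into the face $v_{1}v_{3}v_{5}v_{7}$ and join it to these four vertices. Then,
for every edge $xy$ of $A$, add an ear on $xy$, three links from $x$ to $y$ and
three links from $y$ to $x$, all inside inner faces. With $C=V(A)$ and
$B=\{v_{0},v_{2},v_{4},v_{6}\}$, the graph $Q_{7}$ is a seed. Let
$H_{7}=H(Q_{7})$.

\begin{theorem}
\label{Tm_lower7}The planar graph $H_{7}$ satisfies $\sUMo(H_{7})=7$.
Consequently, $\sUMo(\mathcal{P})=7$.
\end{theorem}

\begin{proof}
By Theorem \ref{Tm_seven}, it suffices to rule out a strong iUMo-colouring of
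$H_{7}$ with colours from $\{1,\ldots,6\}$. Given such a colouring, Lemma
\ref{Lemma_seed} yields a copy of $Q_{7}$ with all colours on $V(A)$ at most $5$
and all colours on $B$ at most $4$. Split $V(A)$ into four classes, according to
whether the colour lies in $\{1,2\}$, $\{3\}$, $\{4\}$ or $\{5\}$. By the ears and
Lemma \ref{Lemma_link}, each class is independent in $A$.

The indices of two non-adjacent vertices of $A$ are at cyclic distance at least
$3$, so an independent set of $A$ has at most two vertices. Since $A$ has eight
vertices, every class has exactly two. The two vertices of colour $5$ are not in
$B$, so both lie in $N(h)=\{v_{1},v_{3},v_{5},v_{7}\}$. Hence $N(h)$ is not good, a
contradiction.
\end{proof}

\section{Concluding remarks}

We have shown that
\[
6\leq\iUMo(\mathcal{P})\leq7,\quad\sUMo(\mathcal{P})=7,\quad\iUMo(\mathcal{O})=4.
\]
Moreover, the maximum of $\iUMo(G)$ is exactly $5$ over the planar graphs with no
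vertex of degree $2$, and exactly $6$ over those for which $F(G)$ is bipartite.

It remains open whether $\iUMo(\mathcal{P})$ equals $6$ or $7$. By Theorem
\ref{Tm_lower7}, the bound $6$ cannot be proved by a method which always produces
strong colourings, as that of Theorem \ref{Tm_seven} does. On the other hand, our
argument for $H_{7}$ does not apply to $\iUMo$, since Lemma \ref{Lemma_link} uses
leaves to exclude colour $1$. By Theorem \ref{Tm_F}, a planar graph $G$ with
$\iUMo(G)=7$ would need an odd cycle in $F(G)$.

Our colourings are in general not proper, so they do not affect the bounds
$7\leq\pUMo(\mathcal{P})\leq8$ of \cite{SS}. Finally, we made no attempt to keep
$H_{6}$ small, and we do not know the least order of a counterexample to
Conjecture \ref{Con_FLRS}.

\end{document}
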